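\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Sbar}{\overline{\mathcal{S}}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Gal}{\mathrm{Gal}(\overline{\Q}/\Q)}
\renewcommand{\P}{\mathbb{P}}

\title{Cycle indices, line arrangements, and the universality of moduli spaces of stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to Tate twist, which Galois representations occur in the $S_n$-equivariant Serre characteristics of the moduli spaces of stable maps to $\P^r$. For $r\geq 2$, every simple representation coming from geometry occurs. In fact, the point count of any scheme of finite type over $\Z$ is a linear combination of equivariant point counts of these spaces, up to an error of arbitrarily negative order. For $r=1$, the representations which occur are exactly those in the cohomology of finite \'etale covers of the spaces $\M_{0,k}$; they include those of all number fields and all abelian varieties over $\Q$. Consequently the graph sum for the topological Euler characteristics has no motivic lift in terms of moduli spaces of curves, for any $r\geq1$. The proofs use cycle indices to prescribe the action of Frobenius on the components and nodes of a curve.
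\end{abstract}

\section{Introduction}

For integers $g,n\geq0$ and $r,d\geq1$, let $\Mbar_{g,n}(\P^r,d)$ be Kontsevich's moduli space of stable maps of degree $d$ from $n$-pointed curves of genus $g$ to projective space. It is a proper algebraic stack over $\Z$ with a projective coarse space \cite{AO}, and $S_n$ acts on it by relabelling the marked points. Kannan and Song \cite{KSabstract,KS} calculated its $S_n$-equivariant topological Euler characteristic in every genus. Their answer is a finite sum over colored graphs, whose only geometric input is the equivariant Euler characteristics of the spaces $\Mbar_{g,n}$. The next invariant on the way to the cohomology is the equivariant point count. Our first main theorem says that these point counts are as complicated as those of arbitrary schemes.

We fix some notation for the statement. Throughout, $q$ is a prime power and $F$ is the Frobenius of $\F_q$. The objects of a groupoid are counted with weight $1/|\Aut|$. If $\mu$ is a partition of $n$, we set
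\[ N_{g,\mu,d}(q):=\#\,\Mbar_{g,n}(\P^r,d)^{\mu}(\F_q), \]
where the superscript indicates the twisted form in which $F$ permutes the marked points by a fixed permutation of cycle type $\mu$.

\begin{thm}\label{thm:main}
Fix $r\geq2$. Let $Y$ be a scheme of finite type over $\Z$, and let $M\geq1$. There are finitely many triples $(g_i,\mu_i,d_i)$ and Laurent polynomials $P_i\in\Q[q,q^{-1}]$ such that
\[ \#Y(\F_q)=\sum_i P_i(q)\cdot N_{g_i,\mu_i,d_i}(q)+O(q^{-M}) \]
as $q$ ranges over all prime powers.
\end{thm}

In particular, $\#Y(\F_q)$ is the integer nearest to the sum for all large $q$. No characteristic is excluded.

\subsection{The Serre characteristic}

Fix a prime $\ell$, and let $K_0$ be the Grothendieck ring of $\ell$-adic representations of $\Gal$, with rational coefficients. The Serre characteristic of a variety $X$ over $\Q$ is
\[ \e(X):=\sum_i(-1)^i[H^i_c(X_{\overline\Q};\Q_\ell)]\in K_0. \]
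If $S_n$ acts on $X$, taking Frobenius characteristics refines it to a class
\[ \e^{S_n}(X)=\sum_{\mu\vdash n}\e_\mu(X)\,\frac{p_\mu}{z_\mu}\in K_0\otimes\Lambda, \]
where $\Lambda=\Q[p_1,p_2,\ldots]$ is the ring of symmetric functions and $z_\mu$ is the order of the centralizer of a permutation of type $\mu$. We say that a simple representation $V$ \textit{occurs for the target $\P^r$} if some Tate twist of $V$ has nonzero coefficient in some $\e^{S_n}(\Mbar_{g,n}(\P^r,d))$. Thus the twist appears in the cohomology, and it is not cancelled in the alternating sum.

\begin{cor}\label{cor:all}
Fix $r\geq2$. Every simple constituent of the cohomology of a smooth projective variety over $\Q$ occurs for the target $\P^r$.
\end{cor}

The situation in genus zero is entirely different: there the Serre characteristics were calculated by Getzler and Pandharipande \cite{GP}, and involve only Tate classes. In higher genus, Kannan and Song \cite[Theorem C]{KS} express the Serre characteristic of the torus-fixed locus in terms of those of $\Mbar_{g,n}$. Localization recovers the topological Euler characteristic of the whole space from this, but not its Serre characteristic.

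The model for Theorem \ref{thm:main} is the theorem of Belkale and Brosnan \cite{BB} that the point counts of complements of graph hypersurfaces span those of all schemes, once certain polynomials in $q$ are inverted. For stable maps, the closest earlier result is Vakil's Murphy's law \cite{Vakil}: every singularity type over $\Z$ appears on some space of stable maps to projective space. That statement is local. A point count adds up the contributions of all strata, almost all of which are unknown, and our main task is to separate one stratum from the rest. The $S_n$-action is essential to our way of doing this. Unlike the identities of \cite{BB}, ours have an error term, and we do not know whether it can be removed.

\subsection{Stable maps to the projective line}

The proof of Theorem \ref{thm:main} uses arrangements of lines in a plane, so it does not apply when $r=1$. Our second main theorem gives the answer in this case. Say that a simple representation is of \textit{Hurwitz type} if one of its Tate twists is a constituent of $H^*_c(Z_{\overline\Q};\Q_\ell)$, for some $k\geq3$ and some finite \'etale cover $Z\to\M_{0,k}$ defined over $\Q$.

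\begin{thm}\label{thm:line}
A simple representation occurs for the target $\P^1$ if and only if it is of Hurwitz type.
\end{thm}

Taking $k=3$ gives all Artin representations. By Belyi's theorem \cite{Belyi}, every curve over $\Q$ has a dense open subset which is finite \'etale over $\M_{0,4}$. Taking $k=4$ therefore gives all constituents of $H^1$ of curves, and hence of abelian varieties, over $\Q$. We do not know whether every representation in Corollary \ref{cor:all} is of Hurwitz type; this would be a cohomological version of Belyi's theorem in higher dimensions.

Since $\Mbar_{g,n}$ is smooth and proper over $\Z$, its cohomology is unramified away from $\ell$ \cite{BE}. This property is preserved by sums, products, Adams operations and skewing. On the other hand, every prime is ramified in some quadratic character. We obtain the following consequence of Corollary \ref{cor:all} and Theorem \ref{thm:line}.

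\begin{cor}\label{cor:noformula}
For every $r\geq1$ and every prime $p\neq\ell$, a representation ramified at $p$ occurs for the target $\P^r$. In particular, the classes $\e^{S_n}(\Mbar_{g,n}(\P^r,d))$ cannot all be obtained from Tate classes and the classes $\e^{S_n}(\Mbar_{g,n})$ by $\Q$-linear combinations, products, Adams operations and skewing.
\end{cor}

Both theorems rest on a procedure for extracting, from the numbers $N_{g,\mu,d}(q)$, the number of stable maps whose components and nodes have prescribed fields of definition. We describe it first.

\section{Cycle indices of nodal curves}

Fix $r\geq1$. All functions of $q$ are considered for $q$ sufficiently large. Implied constants may depend on any discrete data, but never on $q$ or on a particular curve or map. We write $\int$ for a sum over a groupoid, weighted by $1/|\Aut|$.

\begin{defn}
Let $\calS$ be the $\Q(q)$-span of the functions $N_{g,\mu,d}$. Its \textbf{closure} $\Sbar$ consists of the functions which, for every $M$, differ from an element of $\calS$ by $O(q^{-M})$.
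\end{defn}

Then $\Sbar$ is a $\Q(q)$-vector space, and it contains every function which can be approximated to all orders by its elements. Each $N_{g,\mu,d}$ is bounded by a power of $q$. We may therefore always use Laurent polynomials as coefficients, by expanding rational functions at $q=\infty$ and truncating. So Theorem \ref{thm:main} is the assertion that $\#Y(\F_q)\in\Sbar$. The following lemma shows that it implies Corollary \ref{cor:all}, since distinct cohomology groups of a smooth projective variety have distinct weights.

\begin{lem}\label{lem:transfer}
Let $Y_j$ be finitely many schemes of finite type over $\Z$, and let $c_j\in\Q$. Suppose that $\sum_jc_j\#Y_j(\F_q)$ agrees with an element of $\Sbar$ outside finitely many characteristics. Then every simple representation with nonzero coefficient in $\sum_jc_j\e(Y_{j,\Q})$ occurs for the target $\P^r$.
\end{lem}

\begin{proof}
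Choose an approximation $\sum_iP_iN_{g_i,\mu_i,d_i}$ with error $O(q^{-1})$, and put
\[ \epsilon:=\sum_jc_j\e(Y_{j,\Q})-\sum_iP_i(\mathbb L)\,\e_{\mu_i}(\Mbar_{g_i,|\mu_i|}(\P^r,d_i)),\qquad \mathbb L:=[\Q_\ell(-1)]. \]
Apply generic base change and the trace formula to the coarse spaces. For almost all primes $p$, the trace of the $k$th power of Frobenius at $p$ on $\epsilon$ tends to zero as $k\to\infty$. Hence all eigenvalues of complex absolute value at least $1$ cancel. Each simple constituent of $\epsilon$ is pure, so for every $w\geq0$ the weight $w$ part of $\epsilon$ has trace zero at almost all primes. By Chebotarev's theorem this part vanishes. The constituents of $\e(Y_{j,\Q})$ have nonnegative weight, and the lemma follows.
\end{proof}

A node of a curve over $\F_q$ will mean a closed point, and its degree is the degree of its residue field. A node is \textit{split} if both branches are defined over that field.

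\begin{defn}
For partitions $\alpha$ and $\nu$, let $K_{g,d}(\alpha,\nu)$ be the function of $q$ which counts the stable maps $(C,f)\in\Mbar_{g,0}(\P^r,d)(\F_q)$ such that
\begin{itemize}
\item $F$ permutes the geometric irreducible components of $C$ with cycle type $\alpha$;
\item all nodes of $C$ are split, and their degrees are the parts of $\nu$.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:types}
If all parts of $\nu$ are odd, then $K_{g,d}(\alpha,\nu)\in\Sbar$.
\end{prop}

The proof occupies the next two subsections.

\subsection{Rational tails and chains}

Let $C[n]$ be the fiber over $(C,f)$ of the representable morphism $\Mbar_{g,n}(\P^r,d)\to\Mbar_{g,0}(\P^r,d)$. We form the cycle index
\begin{equation}\label{eqn:Phi}
\Phi_C:=\sum_\mu\#C[|\mu|]^\mu(\F_q)\,\frac{p_\mu}{z_\mu},\qquad\text{so that}\qquad \int\Phi_C=\sum_\mu N_{g,\mu,d}(q)\,\frac{p_\mu}{z_\mu}.
\end{equation}
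The cycle index for a marked point or a rational tail is
\[ x_1:=p_1+\sum_{n\geq2}\sum_{\mu\vdash n}\#\Mbar_{0,n+1}^\mu(\F_q)\,\frac{p_\mu}{z_\mu}, \]
where the last marked point is not permuted. Its coefficients lie in $\Q[q]$. Let $x_k$ be obtained from $x_1$ by the substitutions $p_i\mapsto p_{ik}$ and $q\mapsto q^k$. Suppose $U$ is a smooth curve over $\F_q$, not necessarily connected or complete, with $u_k$ closed points of degree $k$. We set
\[ \Omega(U):=\prod_{k\geq1}(1+x_k)^{u_k},\qquad\text{so that}\qquad\Omega(U\sqcup U')=\Omega(U)\,\Omega(U'). \]
Finally, let $T_m$ and $T'_m$ be the split and nonsplit one-dimensional tori over $\F_{q^m}$, viewed as curves over $\F_q$. The next lemma is the point-counting form of the formulas for rational tails and caterpillars in \cite{KS}.

\begin{lem}\label{lem:chains}
The series $\Phi_C$ is the product of $\Omega(C^{\mathrm{sm}})$ and one factor for each node. For a node of degree $m$, the factor is
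\[ \frac{q^m-1}{q^m-\Omega(T_m)}\quad\text{if it is split,}\qquad \frac{q^{2m}-1}{q^{2m}-\Omega(T_{2m})}\cdot\frac{q^m+\Omega(T'_m)}{q^m+1}\quad\text{if it is not.} \]
\end{lem}

\begin{proof}
A geometric point of $C[n]$ is obtained as follows. Replace each geometric node by a possibly empty chain of projective lines. Then distribute the markings among smooth points; a point which receives $j\geq2$ markings acquires a rational tail, chosen from $\Mbar_{0,j+1}$. Each link of a chain must receive a marking, and its configuration is taken modulo the free action of $\mathbb G_m$.

Cycle indices multiply over Frobenius orbits. An orbit of length $k$ contributes the series of one of its members over $\F_{q^k}$, with $p_i$ replaced by $p_{ik}$. A smooth closed point of degree $k$ therefore contributes $1+x_k$. At a split node of degree $m$, the map $F^m$ preserves each link. By Lang's theorem a link contributes $(\Omega(T_m)-1)/(q^m-1)$, and summing over the length of the chain gives the first factor. At a nonsplit node, $F^m$ reverses the chain. The pairs of exchanged links contribute the factor of a split node of degree $2m$, and the optional middle link contributes $1+(\Omega(T'_m)-1)/(q^m+1)$.
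\end{proof}

\subsection{Detecting nodes and components}

Let $A:=\Q(q)[s_1,s_2,\ldots]$. For $P\in A$, write $P(U)$ for the value of $P$ at $s_k=\#U(\F_{q^k})$. The \textit{shape} of a smooth curve $U$ is the triple $(\alpha,\rho,h)$, where $\alpha$ is the cycle type of $F$ on the geometric components, $\rho=\rho(U)$ is its cycle type on the punctures, and $h$ is the sum of the genera of the geometric components. Write $|\alpha|_k$ for the sum of those parts of $\alpha$ which divide $k$. By Weil's theorem,
\begin{equation}\label{eqn:weil}
\#U(\F_{q^k})=(q^k+1)\,|\alpha|_k-|\rho|_k-\sum_{i=1}^h\left(\omega_i^k+q^k\omega_i^{-k}\right),\qquad|\omega_i|=q^{1/2}.
\end{equation}
Only the term $|\rho|_k$ fails to be self-dual, and this lets us detect it by a polynomial.

\begin{lem}\label{lem:punctures}
Fix a finite set of shapes and a partition $\rho_0$. There is $I\in A$ such that, for all large $q$ and all curves $U$ with one of these shapes, $I(U)=1$ if $\rho(U)=\rho_0$ and $I(U)=0$ otherwise.
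\end{lem}

\begin{proof}
Treat $q$ and the $\omega_i$ as indeterminates. For each shape, (\ref{eqn:weil}) defines a homomorphism
\[ A\to\Q(q)[\omega_1^{\pm1},\ldots,\omega_h^{\pm1}]. \]
Its image contains all symmetric polynomials in the $2h$ elements $\omega_i$ and $q/\omega_i$, so the target is integral over the image. By the Chinese remainder theorem, it suffices to show that the kernels for two shapes $(\alpha,\rho,h)$ and $(\alpha',\rho',h')$ are comaximal when $\rho\neq\rho'$.

Suppose a homomorphism from $A$ to an algebraically closed field $\mathsf k$ kills both kernels. By integrality it factors through both Laurent polynomial rings, so the $\omega_i$ and $\omega'_i$ acquire values in $\mathsf k^\times$. In the group ring $\Z[\mathsf k^\times]$, let $[\alpha]$ be the sum, over the parts $m$ of $\alpha$, of all $m$th roots of unity. The right side of (\ref{eqn:weil}) is the $k$th power sum of
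\[ \delta:=([q]+[1])[\alpha]-[\rho]-\sum_i\left([\omega_i]+[q/\omega_i]\right). \]
The power sums determine $\delta$, so both shapes give the same element. The involution $\iota[z]=[q/z]$ satisfies
\[ \iota\delta-\delta=[\rho]-[q][\rho]. \]
As $q$ is not a root of unity, the part of this element supported on roots of unity is $[\rho]$. Hence $[\rho]=[\rho']$, and so $\rho=\rho'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:types}]
The coefficients of $\Omega(U)$ as a series in the $x_k$ are the products $\prod_k\binom{u_k}{j_k}$, and these form a basis of $A$ over $\Q(q)$. Also $x_k$ equals $p_k$ plus terms of higher degree. Hence for each $P\in A$ there is a functional $\lambda_P$, a finite $\Q(q)$-linear combination of the coefficients of the $p_\mu$, such that $\lambda_P(\Omega(U))=P(U)$ for all $U$.

Let $B$ bound the number of geometric nodes of a stable map in $\Mbar_{g,0}(\P^r,d)$, and put
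\[ D:=\prod_{m\leq2B}(q^m-\Omega(T_m))^B\in\Q[q][[p_1,p_2,\ldots]]. \]
Let $\tau(C)$ record the numbers of split and nonsplit nodes of each degree. By Lemma \ref{lem:chains},
\[ D\cdot\Phi_C=\sum_Tc(\tau(C),T)\,\Omega(C^{\mathrm{sm}}\sqcup T). \]
Here $T$ runs over finitely many disjoint unions of the tori $T_m$ and $T'_m$, the coefficients $c(\tau,T)$ lie in $\Q(q)$, and $c(\tau,\varnothing)\neq0$. Applying $\lambda_P$ and using (\ref{eqn:Phi}), we find
\begin{equation}\label{eqn:cleared}
\int\sum_Tc(\tau(C),T)\,P(C^{\mathrm{sm}}\sqcup T)\in\calS\qquad\text{for all }P\in A.
\end{equation}

Write $\int_\nu$ for the sum over stable maps whose nodes are split with degrees $\nu$. We claim that
\begin{equation}\label{eqn:nodes}
\int_\nu P(C^{\mathrm{sm}})\in\calS\qquad\text{for all }P\in A,
\end{equation}
whenever $\nu$ has odd parts. A split node of degree $m$ contributes two parts equal to $m$ to $\rho$, as does a copy of $T_m$. A nonsplit node of degree $m$ contributes one part $2m$, as does a copy of $T'_m$. Take $I$ as in Lemma \ref{lem:punctures} for $\rho_0=\nu\cup\nu$, and apply (\ref{eqn:cleared}) to $PI$. Since $\rho_0$ has no even parts, we get
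\[ \sum_{\nu'\subseteq\nu}c(\nu',T_{\nu\setminus\nu'})\int_{\nu'}P(C^{\mathrm{sm}}\sqcup T_{\nu\setminus\nu'})\in\calS, \]
where $\nu'$ runs over submultisets of $\nu$, and $T_{\nu\setminus\nu'}$ has one copy of $T_m$ for each remaining part $m$. Each $P(C^{\mathrm{sm}}\sqcup T_{\nu\setminus\nu'})$ is the value on $C^{\mathrm{sm}}$ of an element of $A$. So (\ref{eqn:nodes}) follows by induction on the number of parts of $\nu$.

It remains to prescribe the components. If $C$ has component type $\alpha'$, then (\ref{eqn:weil}) gives
\[ q^{-k}\#C^{\mathrm{sm}}(\F_{q^k})=|\alpha'|_k+O(q^{-1/2}). \]
There are at most $B+1$ components, so the vector $(|\alpha'|_k)_{k\leq B+1}$ takes finitely many values and determines $\alpha'$. Choose a polynomial which agrees to order $2M$ with the constant $1$ at the vector of $\alpha$, and with the constant $0$ at the other vectors. Evaluate it at $(q^{-k}s_k)_k$ to get $P\in A$. Then $P(C^{\mathrm{sm}})$ is the indicator of the condition $\alpha'=\alpha$, up to $O(q^{-M})$. The number of stable maps is bounded by a fixed power of $q$, so the proposition follows from (\ref{eqn:nodes}) as $M\to\infty$.
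\end{proof}

\subsection{Nodes of large degree}

Proposition \ref{prop:types} concerns only the source of a stable map. We obtain information about the map itself by counting the ways to create a node of large degree.

Let $\widetilde C$ be a smooth projective curve over $\F_q$, possibly disconnected, with a map $f:\widetilde C\to\P^r$. We assume that the degree, the genera and the number of geometric components are bounded. Let $O\subseteq\widetilde C\times\widetilde C$ be a symmetric union of connected components, and put
\[ W:=O\cap(\widetilde C\times_{\P^r}\widetilde C). \]
Consider the pairs $(y,y')\in W(\F_{q^m})$ for which $y$ and $y'$ lie over distinct closed points of degree $m$. Frobenius and the exchange of factors permute these pairs in orbits of size $2m$. We call an orbit a \textit{gluing of degree $m$}, since it is exactly the data needed to form a split node of degree $m$ through which $f$ descends. Let $R_m(f,O)$ be the number of gluings of degree $m$.

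\begin{lem}\label{lem:gluings}
Let $\eta$ be the number of two-dimensional geometric components of $W$. Let $\xi_m$ be the number of one-dimensional geometric components of $W$ which are fixed by $F^m$ and not contained in the diagonal.
\begin{enumerate}
\item If $F^m$ fixes every geometric component of $\widetilde C$, then $2m\,R_m(f,O)=\eta\,q^{2m}+O(q^{3m/2})$.
\item If $f$ contracts no component of the projection of $O$ to $\widetilde C$, then $2m\,R_m(f,O)=\xi_m\,q^m+O(q^{m/2})$.
\end{enumerate}
\end{lem}

\begin{proof}
The Lang--Weil estimate \cite{LW}, which is uniform in bounded families, gives these formulas for the number of $\F_{q^m}$-points of $W$ off the diagonal. We must discard the pairs in which $y$ or $y'$ has degree less than $m$, and those with $y'=F^iy$ for some $0<i<m$. There are $O(q^{3m/2})$ of them, which proves (1). For each discarded pair, the point $f(y)=f(y')$ is defined over a proper subfield of $\F_{q^m}$ containing $\F_q$. The image of $f$ has $O(q^{m/2})$ such points. In case (2), each of them has boundedly many preimages in $W$.
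\end{proof}

\section{Arrangements of lines}

In this section $r\geq2$. Let $v\geq2$, and let $\calT$ be a family of subsets of $\{1,\ldots,v\}$ consisting of all singletons, all pairs and some triples. Let $Z_\calT(q)$ be the number of tuples $(L_1,\ldots,L_v)$ of distinct lines in $\P^r$, defined over $\F_q$, such that any two of the lines meet and no triple in $\calT$ is concurrent.

\begin{prop}\label{prop:lines}
We have $Z_\calT\in\Sbar$.
\end{prop}

The idea is to attach a prime $m_c$ to each $c\in\calT$. For each $i\in c$, the line $L_i$ will be covered by a Frobenius orbit of $m_c$ components. Nodes of large degree force the appropriate orbits to cover the same line, and nodes of degree $m_c$ then test the incidences among the lines indexed by $c$.

\begin{proof}
\textit{Step 1: the source curve.} Put $t=|\calT|$. Choose primes $m_c\geq5$ in an interval $[x,2x]$ which satisfy no nontrivial relation $\sum_ca_cm_c=0$ with integers $|a_c|\leq6t$. For large $x$ they can be chosen one at a time, since each choice need only avoid a bounded number of values. Set
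\[ \widetilde C:=\bigsqcup_{c\in\calT}\left(\P^1_{\F_{q^{m_c}}}\right)^{\sqcup|c|},\qquad d:=\sum_c|c|\,m_c. \]
We say that the components indexed by $c$ have \textit{type $c$}. Let $\alpha$ be the cycle type of $F$ on the $d$ geometric components. The group of automorphisms of $\widetilde C$ over $\F_q$ has order
\begin{equation}\label{eqn:aut}
|\Aut\,\widetilde C|=\prod_c|c|!\,\left(m_c\cdot|\mathrm{PGL}_2(\F_{q^{m_c}})|\right)^{|c|}.
\end{equation}

Let $f:\widetilde C\to\P^r$ have degree $d$. Its degree on the components of type $c$ is $m_cd_c$, for an integer $0\leq d_c\leq d/x\leq6t$. By the choice of primes, $d_c=|c|$. Therefore every geometric component has degree at most $3$, and those of type $\{i\}$ map isomorphically onto lines.

\textit{Step 2: connectedness and stability.} Fix integers $j_c\geq0$. A \textit{state} is a tuple $b=(f,\pi,\gamma,Q)$ where
\begin{itemize}
\item $f:\widetilde C\to\P^r$ is a map of degree $d$ over $\F_q$;
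\item $\pi$ is a set partition of the geometric components whose blocks are permuted by $F$;
\item $\gamma$ is a set of disjoint gluings for $f$, with $j_c$ of degree $m_c$ for each $c$, which only join components in the same block of $\pi$;
\item $Q$ is a set of connected components of $\widetilde C$ which are contracted by $f$, and whose geometric components each carry fewer than three of the points glued by $\gamma$.
\end{itemize}
Let $O_b$ be the union of the products $E\times E'$, where $E$ and $E'$ are geometric components which lie outside $Q$ and in the same block. We write $R_m(b)$, $\eta(b)$ and $\xi_m(b)$ for the invariants of $(f,O_b)$. The weight of $b$ is
\[ w(b):=(-1)^{|Q|}\,\frac{\mathrm{Mob}(\pi,\hat1)}{|\Aut\,\widetilde C|}, \]
where $\mathrm{Mob}$ is the M\"obius function of the lattice of $F$-stable set partitions and $\hat1$ has a single block. The sum of $|w(b)|$ over all states is bounded by a power of $q$.

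Let $n_1,\ldots,n_a$ be distinct odd composite numbers. Let $\nu$ consist of these, together with $j_c$ parts equal to $m_c$ for each $c$, and put $g=|\nu|-d+1$. Then
\begin{equation}\label{eqn:states}
\sum_bw(b)\prod_{i=1}^aR_{n_i}(b)=K_{g,d}(\alpha,\nu)\in\Sbar,
\end{equation}
where $K_{g,d}(\alpha,\nu)$ is zero if $g<0$. Indeed, the value of $g$ forces all components to be rational. So $K_{g,d}(\alpha,\nu)$ is $1/|\Aut\,\widetilde C|$ times the number of ways to choose $f$ and disjoint gluings of degrees $\nu$ which give a geometrically connected stable map. Gluings of different degrees are automatically disjoint. The sum over $\pi$ imposes connectedness, by M\"obius inversion. A gluing of degree $n_i$ which involves a connected component of type $c$ puts at least $n_i/m_c\geq3$ points on each of its geometric components. So the sum over $Q$ imposes stability, by inclusion--exclusion. Membership in $\Sbar$ is Proposition \ref{prop:types}.

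\textit{Step 3: passing to the limit.} Let $k_1,\ldots,k_a$ be numbers of the form $m_c$ or $m_cm_{c'}$, with repetitions allowed. We claim that
\begin{equation}\label{eqn:moments}
\sum_{b\,:\,\eta(b)=0}w(b)\prod_{i=1}^a\xi_{k_i}(b)\in\Sbar.
\end{equation}
Choose distinct large primes $u_i$, put $n_i=k_iu_i$, and set $\Psi(b):=\prod_i2n_iq^{-n_i}R_{n_i}(b)$. Apply (\ref{eqn:states}) with these degrees and with $e$ further degrees of the form $u\prod_cm_c$, for distinct primes $u$. Let these last primes tend to infinity while the $n_i$ stay fixed. By Lemma \ref{lem:gluings}(1),
\[ \sum_bw(b)\,\eta(b)^e\,\Psi(b)\in\Sbar\qquad\text{for all }e\geq0. \]
Since $\eta$ takes finitely many values, the sum of $w(b)\Psi(b)$ over the states with $\eta(b)=0$ lies in $\Sbar$.

If $\eta(b)=0$, then every contracted component $E$ lies in $Q$, as otherwise $E\times E\subseteq W$. Thus Lemma \ref{lem:gluings}(2) applies. Once $u_i$ exceeds the bounded number of components of $W$, we have $\xi_{n_i}=\xi_{k_i}$. Hence $\Psi(b)=\prod_i\xi_{k_i}(b)+O(q^{-\min u_i/2})$, and letting the $u_i$ tend to infinity proves (\ref{eqn:moments}).

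\textit{Step 4: regular states.} Suppose $\eta(b)=0$. The \textit{position} of a noncontracted geometric component is the pair consisting of its image in $\P^r$ and its block in $\pi$. For $c\neq\{i\}$, let $\theta_{i,c}$ be the number of pairs $(E,E')$ of geometric components, of types $\{i\}$ and $c$, with the same position. Then
\[ 2\theta_{i,c}=\xi_{m_{\{i\}}m_c}-\xi_{m_{\{i\}}}-\xi_{m_c}. \]
To see this, note that each product $E\times E'$ contains at most three curves of $W$. The primes are at least $5$, so the contributions of pairs of the same type cancel. If $E$ has type $\{i\}$, it maps isomorphically onto a line. Then $E\times E'$ contains exactly one curve of $W$ when the positions agree, and none otherwise.

Call a state \textit{regular} if $\eta=0$, if $\theta_{i,\{i'\}}=0$ for $i\neq i'$, and if $\theta_{i,c}>0$ whenever $i\in c$ and $|c|\geq2$. The numbers $\xi_k$ take finitely many values, so among states with $\eta=0$ the indicator of regularity is a polynomial in them. By (\ref{eqn:moments}),
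\begin{equation}\label{eqn:regular}
\sum_{b\text{ regular}}w(b)\in\Sbar.
\end{equation}

In a regular state, some component of type $\{i\}$ shares its position with a component of another type $c$. This position is fixed by $F^{m_{\{i\}}}$ and by $F^{m_c}$, hence by $F$. So all components of type $\{i\}$ have the same position $(L_i,B_i)$, where $L_i$ is a line defined over $\F_q$ and $B_i$ is a block fixed by $F$. These $v$ positions are distinct. For each $i\in c$, an entire connected component of type $c$ has position $(L_i,B_i)$. This accounts for all $|c|$ connected components of type $c$. Since $d_c=|c|$, every geometric component has degree one, and $Q=\varnothing$.

Thus $(f,\pi)$ determines a set partition $\bar\pi$ of $\{1,\ldots,v\}$ and rational lines $L_1,\ldots,L_v$ which are distinct within each block. Conversely, such data arise from exactly $\prod_c|c|!\,|\mathrm{PGL}_2(\F_{q^{m_c}})|^{|c|}$ pairs $(f,\pi)$. These pairs do not depend on the integers $j_c$, and $\pi=\hat1$ if and only if $\bar\pi$ has one block.

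\textit{Step 5: incidences.} Fix such a pair $(f,\pi)$. We count the choices of $\gamma$, using a variable $y_c$ to record $j_c$. Write $m=m_c$. A closed point of degree $m$ must lie on a component of type $c$. Such a component has one closed point of degree $m$ above each rational point of its line, and $m$ of them above each closed point of degree $m$ of its line. Distinct rational lines meet only in rational points. The generating function for disjoint gluings of degree $m$ therefore factors as $\sigma_c(y_c)\,\kappa_c(y_c)$, according to whether their images are nonrational or rational.

The first factor is
\[ \sigma_c(y)=\Big(\sum_{j}\frac{m!}{2^j\,j!\,(m-2j)!}\,y^j\Big)^{|c|(q^m-q)/m}, \]
as it counts partial matchings of the $m$ points in each fiber. It is a unit of $\Q[q][[y]]$, and does not depend on $(f,\pi)$. For the second factor, two closed points above a rational point can be glued in $m$ ways. So $\kappa_c=1$ for a singleton. For a pair, $\kappa_c=1+my$ if the two lines lie in the same block and meet, and $\kappa_c=1$ otherwise. For a triple of lines which lie in one block and meet pairwise, $\kappa_c=1+3my$ if they are concurrent, and $\kappa_c=(1+my)^3$ if they are not.

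Now form the generating function of the sums (\ref{eqn:regular}) over all $(j_c)$, and divide it by $\prod_c\sigma_c(y_c)$. Every coefficient of the result lies in $\Sbar$. Consider the coefficient of $\prod_cy_c^{\binom{|c|}2}$. The pairs force $\pi=\hat1$ and force any two lines to meet, and the triples force nonconcurrence. By (\ref{eqn:aut}), the coefficient equals
\[ Z_\calT(q)\cdot\prod_cm_c^{\binom{|c|}2-|c|}.\qedhere \]
\end{proof}

The passage from line arrangements to arbitrary schemes is von Staudt's construction, as used by Mn\"ev \cite{Mnev} and Belkale--Brosnan \cite{BB}. We include the form of it that we need.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lines which meet pairwise, and of which some three are not concurrent, lie in a unique plane. So if $\calT$ contains a triple, we can divide $Z_\calT$ by the number of planes in $\P^r$, which is a polynomial in $q$. We conclude that the corresponding count for $\P^2$ lies in $\Sbar$.

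Now dualize and apply inclusion--exclusion to the set of triples in $\calT$. It follows that $\Sbar$ contains the number of tuples of distinct points of $\P^2(\F_q)$, not all collinear, with any prescribed set of collinear triples. We may also allow repeated points, by sorting tuples according to which points coincide. Hence $\Sbar$ contains the cardinality of any set of tuples which is defined by a Boolean combination of equalities and collinearities, and in which the first four points form a projective frame.

By additivity we may assume that $Y$ is affine. After introducing new variables, it is defined by equations of the forms $z_i=1$, $z_i+z_j=z_k$ and $z_iz_j=z_k$. Use the frame to choose affine coordinates, so that it consists of $(0,0)$, $(1,1)$ and the points at infinity on the two axes. Represent $z_i$ by the point $(z_i,0)$. By successively intersecting lines we construct $(1,0)$, $(0,1)$, the point $o$ at infinity on the line joining them, and then all points $(0,z_j)$, $(1,z_j)$ and $(z_i,z_j)$. Each is uniquely determined by two collinearity conditions, in every characteristic. The equation $z_i=1$ is an equality of points. The equation $z_i+z_j=z_k$ says that $(z_i,z_j)$, $(z_k,0)$ and $o$ are collinear. The equation $z_iz_j=z_k$ says that $(0,0)$, $(1,z_j)$ and $(z_i,z_k)$ are collinear. Therefore $|\mathrm{PGL}_3(\F_q)|\cdot\#Y(\F_q)$ lies in $\Sbar$, and so does $\#Y(\F_q)$.
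\end{proof}

\section{Galois covers of the projective line}

In this section $r=1$. For $h\geq2$ and a finite group $G$, let $H_{h,G}$ be the coarse moduli space over $\Z[1/|G|]$ of smooth curves of genus $h$ with a faithful $G$-action whose quotient has genus zero. Nodes of large degree single out these Hurwitz spaces.

\begin{prop}\label{prop:galois}
Fix $h\geq2$ and $d\geq2$. Every simple representation with nonzero coefficient in
\begin{equation}\label{eqn:hurwitz}
\sum_{|G|=d}\frac{\e(H_{h,G})}{|\Aut\,G|}
\end{equation}
occurs for the target $\P^1$. Here $G$ runs over isomorphism classes of groups.
\end{prop}

\begin{proof}
Let $\nu=(n_1,\ldots,n_a)$ consist of distinct primes greater than $d$. Normalization gives
\[ K_{h+|\nu|,d}((1),\nu)=\int\prod_iR_{n_i}(f,\widetilde C\times\widetilde C), \]
where the sum is over maps $f:\widetilde C\to\P^1$ of degree $d$ from geometrically connected smooth curves of genus $h$. The fiber product has at most $d-1$ components off the diagonal, so $\xi_{n_i}=\xi_1$. Letting the primes tend to infinity, Proposition \ref{prop:types} and Lemma \ref{lem:gluings}(2) show that $\int\xi_1^a\in\Sbar$ for all $a\geq0$. Hence the number of maps with $\xi_1=d-1$ lies in $\Sbar$.

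These are exactly the maps which are Galois covers over $\F_q$. For $q$ prime to $d$, their number is
\[ (q^3-q)\sum_{|G|=d}\frac{\#H_{h,G}(\F_q)}{|\Aut\,G|}, \]
since there are $q^3-q$ ways to identify the quotient with $\P^1$, and $|\Aut\,G|$ ways to identify the Galois group with $G$. Divide by $q^3-q$ and apply Lemma \ref{lem:transfer}.
\end{proof}

\subsection{Choosing the group}

Let $\Pi$ be the \'etale fundamental group of $\M_{0,k}$ over $\Q$, and let $\Gamma$ be the geometric \'etale fundamental group of a projective line with $k$ punctures. The universal curve gives a homomorphism $\Pi\to\Out(\Gamma)$. We recall the standard description of Hurwitz spaces \cite{FV}. After the branch points are ordered, the part of $H_{h,G}$ with $k$ branch points becomes a finite \'etale cover of $\M_{0,k}$ over $\Q$. It corresponds to the action of $\Pi$ on the conjugacy classes of surjections $\Gamma\to G$ which are nontrivial at every puncture and yield genus $h$.

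We use two known injectivity results. First, $\Pi\to\Out(\Gamma)$ is injective on the geometric fundamental group of $\M_{0,k}$. This is the congruence subgroup property in genus zero, due to Diaz--Donagi--Harbater \cite{DDH} and Asada \cite{Asada}; see also \cite[Theorem 1.1]{McR}. Second, the outer action of $\Gal$ on the geometric fundamental group of $\M_{0,4}=\P^1\setminus\{0,1,\infty\}$ is faithful \cite{Belyi}.

Together they show that $\Pi\to\Out(\Gamma)$ is injective. For $k=3$ this is the second result. For $k\geq4$, the kernel is a normal subgroup which meets the geometric fundamental group trivially, and so centralizes it. Projecting to $\M_{0,4}$ shows that the kernel has trivial image in $\Gal$. It is therefore geometric, and hence trivial.

To prevent cancellation in (\ref{eqn:hurwitz}), we will bound the number of branch points by the following observation.

\begin{lem}\label{lem:fractions}
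For $k\geq0$ and $e_0\geq2$, there are distinct multiples $e_1,\ldots,e_k$ of $e_0$ such that the equation
\[ \sum_{i=1}^k\Big(1-\frac1{e_i}\Big)=\sum_{j=1}^{k'}\Big(1-\frac1{e'_j}\Big),\qquad e'_j\in\{2,3,\ldots,\infty\}, \]
has no solution with $k'>k$.
\end{lem}

\begin{proof}
The case $k=0$ is clear. Choose $e_1,\ldots,e_{k-1}$ by induction, and suppose there is a solution with $k'>k$ for infinitely many values of $e_k$. Each term is at least $1/2$, so $k'\leq2k$. Along a subsequence, $k'$ is constant and each $e'_j$ is either constant or tends to infinity. They are not all constant, because the left side is not. In the limit both sides therefore contain a term equal to $1$. Cancelling it contradicts the choice of $e_1,\ldots,e_{k-1}$.
\end{proof}

\begin{lem}\label{lem:dominate}
Let $Z\to\M_{0,k}$ be a connected finite \'etale cover over $\Q$. There are $h\geq2$ and a finite group $G$ such that
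\begin{enumerate}
\item a connected component of $H_{h,G}$ over $\Q$ is a finite \'etale cover of $Z$, and
\item in characteristic zero, every Galois cover of $\P^1$ of genus $h$ and degree $|G|$ has at most $k$ branch points.
\end{enumerate}
\end{lem}

\begin{proof}
By injectivity and compactness, there is a finite characteristic quotient $G_0$ of $\Gamma$ such that the kernel of $\Pi\to\Out(G_0)$ is contained in $\pi_1(Z)$. Choose $e_1,\ldots,e_k$ as in Lemma \ref{lem:fractions} with $e_0=4|G_0|$. The Fuchsian group
\[ \langle\gamma_1,\ldots,\gamma_k\mid\gamma_1^{e_1},\ldots,\gamma_k^{e_k},\ \gamma_1\cdots\gamma_k\rangle \]
surjects onto $G_0$. By residual finiteness, this surjection factors through a finite quotient $G$ in which each $\gamma_i$ has order exactly $e_i$. Let $h\geq2$ be the genus of the resulting cover.

The $e_i$ are distinct, so they order the branch points. The component of $H_{h,G}$ containing our cover is therefore the cover of $\M_{0,k}$ given by the stabilizer of the conjugacy class of $\Gamma\to G$. This stabilizer acts on $G_0$ by inner automorphisms, which proves (1). Part (2) follows from the Riemann--Hurwitz formula and the choice of the $e_i$.
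\end{proof}

\subsection{Representations of Hurwitz type}

Place three of the marked points at $0$, $1$ and $\infty$. Sorting by coincidences among the remaining coordinates then stratifies a product $\prod_i\M_{0,k_i}$ by spaces $\M_{0,k'}$ with $k'-3\leq\sum_i(k_i-3)$. In particular, the constituents of a tensor product of representations of Hurwitz type are again of Hurwitz type.

\begin{proof}[Proof of Theorem \ref{thm:line}]
Let $V$ be of Hurwitz type. Take $k$ minimal such that a twist of $V$ is a constituent of $H_c^*(Z)$ for a connected finite \'etale cover $Z\to\M_{0,k}$, and replace $V$ by this twist.

We claim that for any finite \'etale cover $Z'\to\M_{0,k}$, the representation $V$ can be a constituent of $H^i_c(Z')$ only when $i=k-3$. Let $\mathcal L$ be the pushforward of $\Q_\ell$ from $Z'$, and let $j:\M_{0,k}\hookrightarrow\Mbar_{0,k}$. The boundary has normal crossings. So by Abhyankar's lemma, the restriction of each $R^aj_*\mathcal L$ to a boundary stratum is a Tate twist of a local system with finite monodromy. The strata are products $\prod_i\M_{0,k_i}$ of dimension less than $k-3$. By the minimality of $k$, the cohomology of the cone of $j_!\mathcal L\to Rj_*\mathcal L$ does not have $V$ as a constituent. Hence $V$ has the same multiplicity in $H^i_c(Z')$ as in $H^i(Z')$. Since $Z'$ is smooth and affine of dimension $k-3$, the first group vanishes for $i<k-3$ and the second for $i>k-3$. This proves the claim.

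Choose $h$ and $G$ as in Lemma \ref{lem:dominate}, and put $d=|G|$. Every component appearing in (\ref{eqn:hurwitz}) is a finite quotient of a finite \'etale cover of $\M_{0,k'}$ with $3\leq k'\leq k$. Those with $k'<k$ do not contribute to the coefficient of $V$. By the claim, all contributions with $k'=k$ have the sign $(-1)^{k-3}$. The component which covers $Z$ contributes a nonzero amount, since $H^*_c(Z)$ injects into its compactly supported cohomology. By Proposition \ref{prop:galois}, $V$ occurs for the target $\P^1$.

For the converse, call a space over $\Q$ \textit{of Hurwitz type} if all constituents of its compactly supported cohomology are. This property passes to products, to finite quotients, and to spaces stratified by spaces which have it. Consider finite maps to $\P^1$ from smooth pointed curves, possibly disconnected. The \textit{special values} of such a map are $0$, $1$, $\infty$, the branch values and the images of the marked points. Fix the number $k$ of special values, together with the ramification and the markings above each of them. By the Riemann existence theorem, the resulting stratum is, up to universal homeomorphism, a finite quotient of a finite \'etale cover of $\M_{0,k}$. Any finite union of such strata is therefore of Hurwitz type.

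Next we treat $\M_{h,m}$ for $m\geq1$. For large $b$, the functions with a pole of order at most $b$ at the first marked point, and no other poles, form a vector bundle of some rank $a\geq2$. The constants form a line subbundle, whose complement is a union of the strata just described. If $V$ is not of Hurwitz type, the long exact sequence shows that the total multiplicity of its twists in $H^i_c(\M_{h,m})$ is periodic in $i\in\Z$, with period $2a-2$. This multiplicity must then be zero. So $\M_{h,m}$ is of Hurwitz type. So is $\M_{h,0}$, since its compactly supported cohomology injects into that of $\M_{h,1}$.

Finally, stratify $\Mbar_{g,n}(\P^1,d)$ by dual graphs with degrees. Each stratum is a finite quotient of a product. There is one factor $\M_{h,m}$ for each contracted component, and one further factor for the noncontracted components, which is a union of the strata above. Hence $\Mbar_{g,n}(\P^1,d)$ is of Hurwitz type, and so is every representation which occurs for the target $\P^1$.
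\end{proof}

We end with a comment on the sources of the method. Recording a permutation of the vertices and half-edges of a dual graph by its cycle type is the theme of \cite{KSabstract,KS}, which builds on P\'olya's cycle index, on Getzler--Kapranov \cite{GK} and on Petersen \cite{Petersen}. In those works the cycle types are used to add up the contributions of all graphs. Here the permutation is Frobenius, and we use its cycle lengths as labels with which to recover individual contributions from the sum. The principle that Hurwitz spaces account for all curves over number fields is due to Diaz, Donagi and Harbater \cite{DDH}.

\begin{thebibliography}{99}

\bibitem{AO} D. Abramovich and F. Oort. Stable maps and Hurwitz schemes in mixed characteristics. In \emph{Advances in algebraic geometry motivated by physics}, Contemp. Math. 276 (2001), 89--100.

\bibitem{Asada} M. Asada. The faithfulness of the monodromy representations associated with certain families of algebraic curves. \emph{J. Pure Appl. Algebra} 159 (2001), 123--147.

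\bibitem{BB} P. Belkale and P. Brosnan. Matroids, motives, and a conjecture of Kontsevich. \emph{Duke Math. J.} 116 (2003), 147--188.

\bibitem{Belyi} G. V. Belyi. On Galois extensions of a maximal cyclotomic field. \emph{Math. USSR Izv.} 14 (1980), 247--256.

\bibitem{BE} T. van den Bogaart and B. Edixhoven. Algebraic stacks whose number of points over finite fields is a polynomial. In \emph{Number fields and function fields---two parallel worlds}, Progr. Math. 239 (2005), 39--49.

\bibitem{DDH} S. Diaz, R. Donagi and D. Harbater. Every curve is a Hurwitz space. \emph{Duke Math. J.} 59 (1989), 737--746.

\bibitem{FV} M. Fried and H. V\"olklein. The inverse Galois problem and rational points on moduli spaces. \emph{Math. Ann.} 290 (1991), 771--800.

\bibitem{GK} E. Getzler and M. Kapranov. Modular operads. \emph{Compositio Math.} 110 (1998), 65--126.

\bibitem{GP} E. Getzler and R. Pandharipande. The Betti numbers of $\Mbar_{0,n}(r,d)$. \emph{J. Algebraic Geom.} 15 (2006), 709--732.

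\bibitem{KS} S. Kannan and T. D. Song. Graph enumeration for moduli spaces of curves and maps. arXiv:2509.18298 (2025).

\bibitem{KSabstract} S. Kannan and T. D. Song. P\'olya enumeration, wreath product symmetric functions, and moduli spaces of curves. arXiv:2602.22325 (2026).

\bibitem{LW} S. Lang and A. Weil. Number of points of varieties in finite fields. \emph{Amer. J. Math.} 76 (1954), 819--827.

\bibitem{McR} D. B. McReynolds. The congruence subgroup problem for pure braid groups: Thurston's proof. \emph{New York J. Math.} 18 (2012), 925--942.

\bibitem{Mnev} N. E. Mn\"ev. The universality theorems on the classification problem of configuration varieties and convex polytopes varieties. In \emph{Topology and geometry---Rohlin Seminar}, Lecture Notes in Math. 1346 (1988), 527--543.

\bibitem{Petersen} D. Petersen. A remark on Getzler's semi-classical approximation. In \emph{Geometry and arithmetic}, EMS Ser. Congr. Rep. (2012), 309--316.

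\bibitem{Vakil} R. Vakil. Murphy's law in algebraic geometry: badly-behaved deformation spaces. \emph{Invent. Math.} 164 (2006), 569--590.

\end{thebibliography}

\end{document}
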